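\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence of abelian $(p^a,p,p^a,p^{a-1})$\\ relative difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
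\maketitle

\begin{abstract}
We complete the solution of the existence problem for $(p^a,p,p^a,p^{a-1})$ relative difference
sets in abelian groups. The work of Ma and Schmidt and of Davis and Jedwab in the 1990s left two
infinite families undecided, both with $p$ odd: the groups $\Z_{p^{c+1}}\times\Z_{p^{c+1}}$, and the
groups $\Z_{p^{c+1}}\times\Z_{p^c}\times N$ with $c\ge2$, where $N$ is the forbidden subgroup. We
show that neither family contains such a set. We also determine, for odd $p$, all abelian
$p$-groups that admit an invariant Butson Hadamard matrix over the $p^b$-th roots of unity.
Three tools are used:
(i) field descent, which turns a relative difference set into a system of lines,
(ii) the polynomial method over a local ring of characteristic $p$, which controls how these lines
can meet, and
(iii) a study of their traces on affine planes ${\rm AG}(2,p)$, which ends in an impossible
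congruence modulo $p^2$.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} relative difference sets, Butson Hadamard matrices, perfect arrays,
polynomial method, field descent

\noindent\textbf{MSC 2020:} 05B10, 05B20, 11R18.

\section{Introduction}\label{sec:intro}

We write abelian groups additively, put $\zeta_n=e^{2\pi i/n}$, and denote the group generated by
$\zeta_n$ by $\mu_n$. Let $G$ be an abelian group of order $mn$ and $N$ a subgroup of order $n$. A
$k$-subset $R$ of $G$ is an \emph{$(m,n,k,\lambda)$ difference set relative to $N$} if the
differences of distinct elements of $R$ avoid $N$ and cover each element of $G\setminus N$ exactly
$\lambda$ times. One calls $N$ the \emph{forbidden subgroup}.

For a finite abelian group $K$, a \emph{$\BH(K,h)$ matrix} is a matrix $(\phi(x-y))_{x,y\in K}$
with $\phi\colon K\to\mu_h$ whose rows are pairwise orthogonal. For a prime $p$, a $\BH(K,p)$
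matrix amounts to a $(|K|,p,|K|,|K|/p)$ difference set in $K\times\Z_p$ relative to $\Z_p$. The
same objects are known as bent functions $K\to\Z_p$ and as perfect $p$-ary arrays.

The basic parameter series in $p$-groups is $(p^a,p,p^a,p^{a-1})$. It goes back to Elliott and
Butson \cite{EB}. To decide which abelian groups contain such a set is the analogue, for an arbitrary
prime, of the problem that Turyn \cite{Tur} and Kraemer \cite{Kra} solved for Hadamard difference
sets in abelian $2$-groups. Almost all of the answer has been known since 1997:

\begin{result}\label{res:known}
Let $p$ be a prime, $G$ an abelian group of order $p^{a+1}$, and $N$ a subgroup of order $p$.
Consider $(p^a,p,p^a,p^{a-1})$ difference sets in $G$ relative to $N$.
\begin{itemize}
\item[(a)] \cite{Dav,MS95} For $a=2c$, such a set exists if and only if $\exp G\le p^{c+1}$.
\item[(b)] \cite{MS95} For $a=2c+1$ and $p=2$, such a set exists if and only if
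$\exp G\le2^{c+2}$ and $N$ lies in a cyclic subgroup of order $4$.
\item[(c)] \cite{DJ,MP,MS95} For $a=2c+1$ and odd $p$, the condition $\exp G\le p^{c+1}$ is
necessary. It is sufficient, except possibly if $G\cong\Z_{p^{c+1}}\times\Z_{p^{c+1}}$, or
$G=K\times N$ with $K\cong\Z_{p^{c+1}}\times\Z_{p^c}$.
\end{itemize}
\end{result}

Ma and Schmidt returned to the gap in (c) in \cite{MS00}. To the best of our knowledge, earlier
work does not reach beyond $c=1$, and both families have remained open for all $c\ge2$ and all odd
$p$. They satisfy the exponent bound, so an obstruction has to be of a different nature. We find
one, and with it the full answer.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, $G$ an abelian group of order $p^{2c+2}$ with $c\ge0$, and $N$ a subgroup
of order $p$. There is a $(p^{2c+1},p,p^{2c+1},p^{2c})$ difference set in $G$ relative to $N$ if and
only if $\exp G\le p^{c+1}$ and neither of the following holds:
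\begin{itemize}
\item[(E1)] $c\ge1$ and $G\cong\Z_{p^{c+1}}\times\Z_{p^{c+1}}$;
\item[(E2)] $c\ge2$ and $G=K\times N$ with $K\cong\Z_{p^{c+1}}\times\Z_{p^c}$.
\end{itemize}
\end{theorem}

Together with Result~\ref{res:known}(a) and (b), this decides the existence of abelian
$(p^a,p,p^a,p^{a-1})$ relative difference sets for all $p$, $a$, $G$ and $N$. For Butson matrices
we obtain the following. Its cyclic case is in \cite{DS,Duc}.

\begin{theorem}\label{thm:butson}
Let $p$ be an odd prime, let $a,b\ge1$, and let $K$ be an abelian group of order $p^a$. If $b=1$
and $K\cong\Z_{p^{c+1}}\times\Z_{p^c}$ with $c\ge2$, there is no $\BH(K,p^b)$ matrix. In all other
cases there is one if and only if $\exp K\le p^{b+\lfloor a/2\rfloor}$.
\end{theorem}

\begin{remark}
In particular, for odd $p$ and $r\ge s\ge1$, a perfect $p$-ary array of size $p^r\times p^s$ exists
exactly when $r-s\in\{0,2\}$ or $(r,s)=(2,1)$.
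\end{remark}

Our approach is modelled on the classification of $\BH(\Z_{p^2},h)$ matrices by Leung, Schmidt and
Zhao \cite{LSZ}. They reduce modulo a prime above $p$ to bound the degrees of polynomial functions
on the cosets of a subgroup of order $p$, and they use field descent to attach each character value
to a single line of an affine plane. Here the lines live in a group of rank two and arbitrarily
large exponent, and the degree bound is applied once for each $p$-adic digit of their slopes.

From now on $p$ is an odd prime, $\omega=\zeta_p$, $\eta$ is the Legendre symbol modulo $p$, and
$\gamma=\sum_{j\in\Z_p}\omega^{j^2}$ is the quadratic Gauss sum.

\paragraph{Outline of the proof.} The argument has five parts.

\emph{(1) A local-ring theorem} (Section~\ref{sec:local}). We single out a finite set
$\V\subset\Z[\omega]$ and classify the functions $\Z_p\to\V$ whose Fourier coefficients are
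algebraic integers. These coefficients lie in $\V$ again, so the theorem can be iterated.

\emph{(2) Line sums} (Section~\ref{sec:lines}). By field descent, the function attached to a
relative difference set in a group of type (E1) is, up to the factor $\gamma$, a sum of functions
supported on lines with distinct slopes. For any such sum with values in $\V$, step (1) shows that
each point lies on $0$, $1$ or $p$ lines. We deduce that at most $p$ lines meet any vertical
segment of $p$ points (Theorem~\ref{thm:column}). This bound is the new obstruction.

\emph{(3) The groups (E1)} (Section~\ref{sec:E1}) would need $p^2$ lines through each such segment.

\emph{(4) The groups (E2)} (Section~\ref{sec:E2}) give rise to $p-1$ line sums that attain the bound.
Three configurations are then possible. One is contradictory in itself, and the other two produce a
relative difference set in $\Z_{p^c}\times\Z_{p^c}$, contrary to (3).

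\emph{(5) All other groups} (Section~\ref{sec:proofmain}) are handled by an exponent bound in the
manner of \cite{MP,Tur} and by the recursive construction of Davis and Jedwab \cite{DJ}. These
methods are not new. We give short proofs in the generality that Theorem~\ref{thm:butson} requires.

Thus the proofs do not rely on Result~\ref{res:known}. We take for granted Fourier analysis on finite
abelian groups, the Cauchy--Davenport theorem, and basic facts on cyclotomic fields and Gauss sums.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier expansions and bent functions}

For a finite abelian group $K$, a function $\phi\colon K\to\C$ and a character $\chi$ of $K$, put
$\wh\phi(\chi)=|K|^{-1}\sum_{g\in K}\phi(g)\ov{\chi(g)}$. Then $\phi=\sum_\chi\wh\phi(\chi)\chi$, and
Parseval's identity reads $\sum_g|\phi(g)|^2=|K|\sum_\chi|\wh\phi(\chi)|^2$. If $\tau$ is a character
of a subgroup $U$, then
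\begin{equation}\label{eq:part}
\frac1{|U|}\sum_{u\in U}\phi(g+u)\ov{\tau(u)}=\sum_{\chi:\ \chi|_U=\tau}\wh\phi(\chi)\chi(g).
\end{equation}

\begin{definition}
Let $G$ be an abelian group of order $p^{a+b}$ with $a\ge0$ and $b\ge1$, and let $z\in G$ have order
$p^b$. A function $\phi\colon G\to\mu_{p^b}$ is \emph{$z$-bent} if $\phi(g+z)=\zeta_{p^b}\phi(g)$ for
all $g$, and $|\wh\phi(\chi)|^2=p^{-a}$ for all characters $\chi$ with $\chi(z)=\zeta_{p^b}$.
\end{definition}

By the first condition, $\wh\phi(\chi)=0$ for all other characters.

\begin{lemma}\label{lem:dictionary}
Let $G$ and $z$ be as above.
\begin{itemize}
\item[(a)] If $b=1$, then $G$ has a $z$-bent function if and only if it contains a
$(p^a,p,p^a,p^{a-1})$ difference set relative to $\langle z\rangle$.
\item[(b)] If $G=K\times\langle z\rangle$, the following are equivalent: $G$ has a $z$-bent function;
some $\phi\colon K\to\mu_{p^b}$ has $|\wh\phi(\chi)|^2=p^{-a}$ for all $\chi$; a $\BH(K,p^b)$ matrix
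exists.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A relative difference set with these parameters is a transversal of $\langle z\rangle$.
Transversals $R$ correspond to the functions $\phi\colon G\to\mu_p$ with $\phi(g+z)=\omega\phi(g)$
through $\phi(r+jz)=\omega^j$ for $r\in R$. Put $\chi(R)=\sum_{r\in R}\chi(r)$. By Fourier inversion,
a transversal $R$ is a relative difference set if and only if $|\chi(R)|^2=p^a$ whenever
$\chi(z)\ne1$. Each such $\chi$ has a Galois conjugate with $\chi(z)=\omega$, and for these
$\wh\phi(\chi)=p^{-a}\ov{\chi(R)}$.

(b) For the first equivalence restrict to $K$. For the second, note that $(\phi(x-y))$ is a normal
matrix with eigenvalues $|K|\wh\phi(\chi)$.
\end{proof}

\subsection{Cyclotomic integers}

Let $\pp=(1-\omega)\subset\Z[\omega]$. Recall that $\gamma\ov\gamma=p$, $\gamma^2=\eta(-1)p$ and
$(\gamma)=\pp^{(p-1)/2}$. Moreover, $\sum_j\eta(j)\omega^{kj}=\eta(k)\gamma$ for all $k\in\Z_p$, and
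\begin{equation}\label{eq:gauss}
\sum_{j\in\Z_p}\omega^{kj^2+lj}=\eta(k)\,\gamma\,\omega^{-l^2/(4k)}\qquad(k,l\in\Z_p,\ k\ne0).
\end{equation}
Let $\M$ be the set of sums $\sum_{i\in I}\omega^i$, where $I$ is a nonempty proper subset of $\Z_p$,
and put
\[
\V=\{0\}\cup\M\cup\gamma\mu_p .
\]
Both sets are closed under multiplication by $\mu_p$. We have $\M\cap\pp=\emptyset$ and
$\V\setminus\M\subset\pp$. The set $\M$ contains $\pm\mu_p$. It also contains $(\gamma\pm1)/2$: take
for $I$ the set of squares, with or without $0$. For $p\ge5$ these two numbers are not in $\pm\mu_p$,
since they are not congruent to $\pm1$ modulo $\pp$.

\begin{lemma}\label{lem:trace}
Let $\alpha\in\Z[\omega]$ with $\alpha\equiv r\pmod\pp$ and $0\le r<p$. Let $T(\alpha)$ be the trace
of $\alpha\ov\alpha$ from $\Q(\omega)$ to $\Q$. Then $T(\alpha)\ge r(p-r)$, and equality holds if
$\alpha\in\M$.
\end{lemma}

\begin{proof}
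Write $\alpha=\sum_{i\in\Z_p}a_i\omega^i$ with $a_i\in\Z$. After adding a common integer to the $a_i$
we have $\sum a_i=r$. Then $T(\alpha)=p\sum a_i^2-r^2\ge pr-r^2$, with equality if all $a_i$ are $0$
or $1$.
\end{proof}

For $p$-groups, field descent takes the following classical form; compare \cite{MS95,Tur}.

\begin{lemma}\label{lem:descent}
\begin{itemize}
\item[(a)] If $n\ge1$, $X\in\Z[\zeta_{p^n}]$ and $X\ov X=p^a$, then $X\in\pm\gamma^a\mu_{p^n}$.
\item[(b)] Let $b\ge1$, let $F\colon K\to\Q(\zeta_{p^b})$, and let $\chi$ be a character of $K$ of
order $p^{n+b}$ with $n\ge0$. Suppose that $\wh F(\chi)=\alpha\ov{\chi(g_0)}$ with
$\alpha\in\Q(\zeta_{p^b})$ and $g_0\in K$. Then
\[
\sum_{s}\wh F(\chi^s)\chi^s(g)=
\begin{cases}p^n\alpha\,\chi(g-g_0)&\text{if }\chi(g-g_0)\in\mu_{p^b},\\ 0&\text{otherwise,}\end{cases}
\]
where $s$ runs through the residues modulo $p^{n+b}$ with $s\equiv1\pmod{p^b}$.
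\end{itemize}
\end{lemma}

\begin{proof}
(a) Only one prime ideal of $\Z[\zeta_{p^n}]$ lies above $p$, so $X/\gamma^a$ is an algebraic integer.
All its conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity.

(b) The automorphism $\zeta_{p^{n+b}}\mapsto\zeta_{p^{n+b}}^s$ fixes $\alpha$ and the values of $F$.
Hence $\wh F(\chi^s)=\alpha\ov{\chi(g_0)}^{\,s}$, and the sum is the geometric series
$\alpha\sum_{j=0}^{p^n-1}\chi(g-g_0)^{1+jp^b}$.
\end{proof}

Let $\phi$ be $z$-bent and $\chi(z)=\zeta_{p^b}$. Then $p^a\wh\phi(\chi)$ is the sum of
$\phi\ov\chi$ over a transversal of $\langle z\rangle$, so Lemma~\ref{lem:descent}(a) gives
\begin{equation}\label{eq:values}
\wh\phi(\chi)\in\pm\gamma^{-a}\,\{\chi(g):g\in G\}.
\end{equation}

\section{A local-ring theorem}\label{sec:local}

We identify a function $\Z_p\to\Z_p$ with the polynomial of degree at most $p-1$ that represents it.
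If this degree equals $p-1$, the sum of the values is nonzero. Steps (ii) and (iii) below use the
double power sums familiar from the theory of directions and of planar functions
\cite{Gac,LS,RS}, where the exceptional polynomial $j^{(p+1)/2}$ also appears.

\begin{theorem}\label{thm:local}
Let $h_0,\dots,h_{p-1}\in\Z[\omega]$, and suppose that $h(j)=\sum_{l\in\Z_p}h_l\,\omega^{lj}$ lies in
$\V$ for all $j\in\Z_p$. Then one of the following holds.
\begin{itemize}
\item[(a)] At most one $h_l$ is nonzero.
\item[(b)] All $h(j)$ lie in $\gamma\mu_p$, and $h_l=\eps\,\omega^{Q(l)}$ for all $l$, where $Q$ is a
polynomial of degree $2$ and $\eps$ is the Legendre symbol of its leading coefficient.
\item[(c)] All $h(j)$ lie in $\gamma\mu_p$, all $h_l$ lie in $\{0\}\cup\M$, and two of the $h_l$ lie
in $\M\setminus\pm\mu_p$.
\end{itemize}
In particular, $h_l\in\V$ for all $l$.
\end{theorem}

\begin{proof}
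Every $h(j)$ is congruent to $\sum_lh_l$ modulo $\pp$. Let $r\in\{0,\dots,p-1\}$ represent this
residue.

\emph{(i)} Suppose that $r\ne0$, so that all $h(j)$ lie in $\M$. Let $r_l\in\{0,\dots,p-1\}$ be the
residue of $h_l$, and put $w(x)=x(p-x)$. Parseval's identity and Lemma~\ref{lem:trace} give
\[
w(r)=\sum_lT(h_l)\ge\sum_lw(r_l),\qquad\text{while}\qquad\sum_lr_l\equiv r\pmod p .
\]
For $0<x,y<p$, the number $w(x)+w(y)-w((x+y)\bmod p)$ equals $2xy$ or $2(p-x)(p-y)$, so it is
positive. Hence exactly one $r_l$ is nonzero, and $T(h_l)=0$ for all other $l$. This is (a).

\emph{(ii)} Now let $r=0$ and put $m=(p-1)/2$. Then $h=\gamma h'$, where $h'$ takes values in
$\{0\}\cup\mu_p$, and
\[
\sum_jh'(j)\,\omega^{-lj}=\ov\gamma\,h_l\in\pp^m\qquad(l\in\Z_p).
\]
Reduction modulo $\pp$ shows that $p$ divides the size of the support of $h'$. So either $h=0$, which
falls under (a), or $h'=\omega^f$ for some $f\colon\Z_p\to\Z_p$. In the latter case we compute in the
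local ring $\Z[\omega]/\pp^m\cong\F_p[\rho]/(\rho^m)$, where $\omega=1+\rho$. The coefficient of
$\rho^i$ gives $\sum_j\binom{f(j)-lj}{i}=0$ for $i<m$, and hence $\sum_j(f(j)-lj)^i=0$ for $i<m$.
The last sum is a polynomial in $l$ of degree less than $p$ that vanishes on $\F_p$. Therefore
\begin{equation}\label{eq:double}
\sum_{j\in\F_p}f(j)^uj^v=0\qquad\text{whenever }u,v\ge0\text{ and }u+v<m .
\end{equation}
Let $d=\deg f$. If $d\le1$, we have (a). If $d=2$, then \eqref{eq:gauss} gives (b).

\emph{(iii)} Let $d\ge3$, so that $p\ge5$. Write $2m=ud+v$ with $u\ge1$ and $0\le v<d$. Since
$f^uj^v$ has degree $p-1$, \eqref{eq:double} forces $u+v\ge m$, that is, $v\ge u(d-2)$. If $u\ge2$,
this leaves only $d=3$ and $u=v=2$, which gives $p=9$. So $u=1$. As $d+v$ is even, we get $v=d-2$ and
$d=m+1$.

Translating $j$, or adding a polynomial of degree at most $1$ to $f$, only permutes the $h_l$ and
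multiplies them by elements of $\mu_p$. So we may assume that $f=kj^{m+1}+f_1$ with $k\ne0$, where
either $f_1=0$ or $d_1=\deg f_1$ satisfies $2\le d_1\le m-1$. In the second case, the function
$f^2j^{m-1-d_1}$ is represented by
\[
\bigl(k^2j^2+2kj^{m+1}f_1+f_1^2\bigr)\,j^{m-1-d_1},
\]
which has degree $p-1$. This contradicts \eqref{eq:double}, as $2+(m-1-d_1)<m$. Thus
$f(j)=k\,\eta(j)\,j$.

\emph{(iv)} For this $f$ we have
$\omega^{f(j)}=\frac12(1+\eta(j))\omega^{kj}+\frac12(1-\eta(j))\omega^{-kj}$, and so
\[
h_l=\frac\gamma2\,(\delta_{l,k}+\delta_{l,-k})+\frac{\eta(-1)}2\bigl(\eta(k-l)-\eta(-k-l)\bigr).
\]
This is $0$ or $\pm1$ for $l\ne\pm k$, and one of the numbers $(\gamma\pm1)/2$ for $l=\pm k$. Hence
(c) holds.
\end{proof}

\section{Line sums}\label{sec:lines}

In this section $n\ge1$, $q=p^{n+1}$, and $\xi$ is an arbitrary primitive $q$-th root of unity.

\begin{definition}
Let $S\subseteq\Z_q$. For each $k\in S$ choose an \emph{intercept} $\beta_k\in\Z_q$ and a \emph{sign}
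$\eps_k=\pm1$. The \emph{line} of \emph{slope} $k$ is
\[
\ell_k=\{(x,y)\in\Z^2:\ y\equiv kx+\beta_k\pmod{p^n}\}.
\]
Put $\Lambda_k(x,y)=\xi^{\,y-kx-\beta_k}\in\mu_p$ on $\ell_k$, and $\Lambda_k=0$ elsewhere. The function
$F=\sum_{k\in S}\eps_k\Lambda_k$ is a \emph{line sum} of \emph{height} $n$ with slope set $S$. It is
\emph{tame} if all its values lie in $\V$.
\end{definition}

Lines with different slopes count as different, even if they have the same points. If
$\chi(x,y)=\xi^{y-kx}$, $b=1$ and $\alpha=\pm p^{-n}$, then the sum in Lemma~\ref{lem:descent}(b) has the
form $\pm\Lambda_k$. All our line sums arise in this way.

\subsection{The lines through a point}

\begin{proposition}\label{prop:point}
Let $F$ be a tame line sum and $g\in\Z^2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $F(g)=0$, and no line contains $g$.
\item[(b)] $F(g)\in\pm\mu_p$, and exactly one line contains $g$.
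\item[(c)] $F(g)\in\gamma\mu_p$, and exactly $p$ lines contain $g$. For some $r$, their slopes are
congruent modulo $p^r$ and pairwise incongruent modulo $p^{r+1}$. They have a common sign $\eps$, and
the product of their values $\Lambda_k(g)$ depends only on $p$ and $\eps$.
\end{itemize}
In particular, the number of lines through $g$ is $|F(g)|^2$.
\end{proposition}

\begin{proof}
For a residue class $C\subseteq\Z_q$ modulo $p^r$, where $0\le r\le n+1$, put
$F_C=\sum_{k\in S\cap C}\eps_k\Lambda_k$. Let $r\le n$ and $k_0\in C$. The classes $C_l$ of $k_0+lp^r$
modulo $p^{r+1}$, for $l\in\Z_p$, are the \emph{children} of $C$. For $k\in C_l$, adding
$jp^{n-r}(1,k_0)$ to $(x,y)$ changes $y-kx$ by $-jlp^n$ modulo $q$. With the primitive $p$-th root of
unity $\theta=\xi^{-p^n}$ we obtain
\begin{equation}\label{eq:children}
F_C\bigl(g+jp^{n-r}(1,k_0)\bigr)=\sum_{l\in\Z_p}F_{C_l}(g)\,\theta^{lj}\qquad(g\in\Z^2,\ j\in\Z).
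\end{equation}
The coefficients $F_{C_l}(g)$ lie in $\Z[\omega]$. So if $F_C$ is tame, Theorem~\ref{thm:local}
applies to \eqref{eq:children} at every point and shows that all $F_{C_l}$ are tame. By induction on
$r$, every $F_C$ is tame.

Now fix $g$. If $F_C(g)\notin\gamma\mu_p$, then \eqref{eq:children} falls under
Theorem~\ref{thm:local}(a). So one child takes over the value $F_C(g)$, and the others have value $0$
at $g$. Repeating this down to the one-element classes gives two facts. If $F_C(g)=0$, no line with
slope in $C$ contains $g$. If $F_C(g)\in\M$, exactly one such line contains $g$, and therefore
$F_C(g)\in\pm\mu_p$. For $C=\Z_q$ these are (a) and (b). The second fact also shows that
\eqref{eq:children} never falls under Theorem~\ref{thm:local}(c).

Let $F(g)\in\gamma\mu_p$. As long as Theorem~\ref{thm:local}(a) applies, this value passes to a single
child, and the other children have no line through $g$. The value cannot reach a one-element class,
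so Theorem~\ref{thm:local}(b) applies to some class $C$. Each child of $C$ then has exactly one line
through $g$. As $-1\notin\mu_p$, these lines have the sign $\eps$, and the product of their values
$\Lambda_k(g)$ is $\omega^{\sum_lQ(l)}$. For $p\ge5$ the exponent is $0$. For $p=3$ the leading
coefficient of $Q$ is $\eps$, and the exponent is $2\eps$.
\end{proof}

\subsection{The lines through a column}

A \emph{column} is a set of the form $\{(x,y+jp^{n-1}):0\le j<p\}$. A line contains at most one point
of a column, so Proposition~\ref{prop:point} allows up to $p^2$ lines to meet it. The true bound is much
smaller.

\begin{theorem}\label{thm:column}
At most $p$ lines of a tame line sum meet any given column.
\end{theorem}

\begin{proof}
Translations of $\Z^2$ and the maps $(x,y)\mapsto(x,y+k_0x)$ carry tame line sums to tame line sums. So
we may assume that the column is $\{(0,jp^{n-1})\}$. The slopes of the lines that meet it form the set
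$S_0=\{k\in S:\ p^{n-1}\mid\beta_k\}$. Suppose that $|S_0|>p$.

\emph{Step 1.} We pass to an affine plane. Let $r$ be maximal such that all elements of $S_0$ are
congruent modulo $p^r$. Since $|S_0|>p$, we have $r\le n-1$. We may assume that $p^r$ divides all
$k\in S_0$. For these $k$ write $k=p^rk'$ and $\beta_k=p^{n-1}\beta_k'$. Both $k'$ and $\beta'_k$ are
well defined modulo $p^2$. For $X,Y\in\Z$ consider the point
\[
P(X,Y)=(Xp^{n-1-r},\,Yp^{n-1}).
\]
For $k\in S_0$, it lies on $\ell_k$ if and only if $Y\equiv k'X+\beta'_k\pmod p$, and then
\begin{equation}\label{eq:trace}
\Lambda_k(P(X,Y))=\xi_0^{\,Y-k'X-\beta'_k},
\end{equation}
where $\xi_0=\xi^{p^{n-1}}$ has order $p^2$. So $\ell_k$ cuts out a line of ${\rm AG}(2,p)$, which we
call its \emph{trace}. Its \emph{direction} is $k'\bmod p$. By the choice of $r$, at least two directions
occur. Note also that if $k\in S$ is divisible by $p^r$ and $\ell_k$ contains some $P(X,Y)$, then
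$k\in S_0$.

\emph{Step 2.} Each non-vertical line of ${\rm AG}(2,p)$ is the trace of exactly one $\ell_k$ with
$k\in S_0$. To see this, call $(X,Y)$ a \emph{node} if it lies on two traces of different directions.
At a node, Proposition~\ref{prop:point}(c) holds with our $r$. Thus exactly $p$ lines contain $P(X,Y)$,
their slopes lie in $S_0$, and there is one of each direction. Every trace contains a node, so
different lines have different traces.

Let $B_i\subseteq\Z_p$ be the set of intercepts of the traces of direction $i$. For any $i\ne j$, the
number of nodes is $|B_i||B_j|$, and it is positive. As $p\ge3$, all $B_i$ have the same size
$s=|S_0|/p\ge2$. If $Y\in B_0$ and $Y-X\in B_1$, then $(X,Y)$ is a node, and so $Y-2X\in B_2$. Hence
$B_2$ contains $2y_1-y_0$ for all $y_0\in B_0$ and $y_1\in B_1$. The Cauchy--Davenport theorem gives
$s\ge\min(p,2s-1)$, so $s=p$.

For $0\le i<p$ and $m\in\Z_p$, we can now describe the line with direction $i$ and trace intercept $m$ by
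\[
k'\equiv i+p\,l_i(m),\qquad\beta'_k\equiv e_i(m)\pmod{p^2},
\]
with functions $l_i\colon\Z_p\to\Z_p$ and $e_i\colon\Z_p\to\Z_{p^2}$, where $e_i(m)\equiv m\pmod p$.

\emph{Step 3.} Each $l_i$ is constant or bijective. If $r=n-1$, then $k'\bmod p^2$ determines the slope
$k$, so $l_i$ is injective. Let $r\le n-2$, and suppose that $l_i$ is not constant. Then two lines of
direction $i$ have slopes whose difference is exactly divisible by $p^{r+1}$. Their intercepts are
multiples of $p^{n-1}$, so they share a point $(x,y)$ with $p^{n-2-r}\mid x$. By
Proposition~\ref{prop:point}(c), this point lies on $p$ lines whose slopes are congruent modulo
$p^{r+1}$ and pairwise incongruent modulo $p^{r+2}$. Since $\beta_k\equiv y-kx\pmod{p^n}$, their
intercepts are congruent modulo $p^{n-1}$. So all $p$ slopes lie in $S_0$, the lines have direction
$i$, and $l_i$ is surjective. In every case,
\begin{equation}\label{eq:sumzero}
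\sum_{m\in\Z_p}l_i(m)=0\quad\text{in }\Z_p .
\end{equation}

\emph{Step 4.} Any two traces of different directions share a node, so all lines with slope in $S_0$
have the same sign. By Step~2 every point is a node. Proposition~\ref{prop:point}(c) and
\eqref{eq:trace} now show that
\[
\sum_{i=0}^{p-1}\Bigl(Y-iX-p\,X\,l_i(Y-iX)-e_i(Y-iX)\Bigr)\pmod{p^2}
\]
does not depend on $(X,Y)$. We fix $Y$ and sum over $X=0,\dots,p-1$.
\begin{itemize}
\item The terms $Y-iX$ contribute $p^2Y-\binom p2^2\equiv0\pmod{p^2}$.
\item Modulo $p$, the sum $\sum_XX\,l_i(Y-iX)$ vanishes for $i=0$. For $i\ne0$ it equals
$i^{-1}\sum_m(Y-m)l_i(m)$, which is independent of $Y$ by \eqref{eq:sumzero}.
\item The sum $\sum_Xe_i(Y-iX)$ is independent of $Y$ for $i\ne0$. For $i=0$ it equals
$p\,e_0(Y)\equiv pY\pmod{p^2}$.
\end{itemize}
It follows that $pY\bmod p^2$ is independent of $Y$, which is false.
\end{proof}

\section{\texorpdfstring{The case $G=\Z_{p^{c+1}}\times\Z_{p^{c+1}}$}{The case (E1)}}\label{sec:E1}

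\begin{theorem}\label{thm:E1}
Let $c\ge1$, and let $z$ be an element of order $p$ of $G=\Z_{p^{c+1}}\times\Z_{p^{c+1}}$. Then $G$ has
no $z$-bent function.
\end{theorem}

\begin{proof}
Put $q=p^{c+1}$. After an automorphism of $G$ we have $z=(0,p^c)$. The characters with $\chi(z)=\omega$
are then $(x,y)\mapsto\zeta_q^{s(y-kx)}$, where $k,s\in\Z_q$ and $s\equiv1\pmod p$. Suppose that $\phi$
is $z$-bent, and put $F=\gamma\phi$. By \eqref{eq:values} with $a=2c+1$, we have
$\wh F(\chi)\in\pm p^{-c}\mu_q$ for these characters, and $\wh F$ vanishes on all others. By
Lemma~\ref{lem:descent}(b), $F$ is a line sum of height $c$. Its values lie in $\gamma\mu_p$, so by
Proposition~\ref{prop:point} every point lies on $p$ lines. Then $p^2$ lines meet each column, contrary
to Theorem~\ref{thm:column}.
\end{proof}

\section{\texorpdfstring{The case $G=\Z_{p^{c+1}}\times\Z_{p^c}\times N$}{The case (E2)}}\label{sec:E2}

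In this section $c\ge2$ and $K=\Z_{p^c}\times\Z_{p^{c+1}}$. We suppose that $\phi\colon K\to\mu_p$
satisfies $|\wh\phi(\chi)|^2=1/|K|$ for all $\chi$, and work towards a contradiction. Put
$F=\gamma\phi$. Lemma~\ref{lem:descent}(a) gives
\begin{equation}\label{eq:Fhat}
\wh F(\chi)\in\pm p^{-c}\,\{\chi(g):g\in K\}\qquad\text{for every nontrivial }\chi .
\end{equation}
For $t\in\Z_p$, let $F_t$ be the sum of the terms $\wh F(\chi)\chi$ with $\chi(0,p^c)=\omega^t$. Then
\begin{equation}\label{eq:vertical}
F(x,y+jp^c)=\sum_{t\in\Z_p}F_t(x,y)\,\omega^{tj}.
\end{equation}

\subsection{Points and columns}

Let $1\le t\le p-1$. The characters in $F_t$ are $(x,y)\mapsto\zeta_{p^{c+1}}^{ts(y-kx)}$ with
$s\equiv1\pmod p$ and $k\in p\Z_{p^{c+1}}$. By \eqref{eq:Fhat} and Lemma~\ref{lem:descent}(b), $F_t$ is a
line sum of height $c$ with slope set $p\Z_{p^{c+1}}$, for $\xi=\zeta_{p^{c+1}}^t$. We call its $p^c$ lines
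the \emph{$t$-lines}. The \emph{direction} of a $t$-line of slope $k$ is $k/p\bmod p$.

\begin{lemma}\label{lem:types}
The line sums $F_1,\dots,F_{p-1}$ are tame, and every $g\in K$ is of one of two kinds.
\begin{itemize}
\item[(a)] For one $t\in\Z_p$ we have $F_t(g)\in\gamma\mu_p$, and $F_{t'}(g)=0$ for $t'\ne t$. We say
that $g$ has \emph{type $t$}.
\item[(b)] We have $F_t(g)=\eps\,\omega^{Q(t)}$ for all $t\in\Z_p$, with $Q$ and $\eps$ as in
Theorem~\ref{thm:local}(b). We say that $g$ is \emph{quadratic}.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $F_1,\dots,F_{p-1}$ lie in $\Z[\omega]$, and hence so do those of
$F_0=F-\sum_{t\ne0}F_t$. So Theorem~\ref{thm:local} applies to \eqref{eq:vertical}, and all $F_t$ take
values in $\V$. In case (c) of that theorem, some $F_t$ with $t\ne0$ would take a value in
$\M\setminus\pm\mu_p$. Proposition~\ref{prop:point} excludes this.
\end{proof}

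For $t\ne0$, the number of $t$-lines through $g$ is $p$ if $g$ has type $t$, is $1$ if $g$ is quadratic,
and is $0$ otherwise. So the lines through a point determine its kind and type. The lines and the
function $F_0$ are invariant under $(0,p^c)$, and we regard them in $L=\Z_{p^c}\times\Z_{p^c}$. Put
$e=(p^{c-1},0)$ and $e'=(0,p^{c-1})$. In $L$, the columns are the cosets of $\langle e'\rangle$. We call
the cosets of $\langle e\rangle$ \emph{rows}. Since all slopes are divisible by $p$, the points of a row
lie on the same lines.

\begin{lemma}\label{lem:columns}
For $t\ne0$, every column is met by exactly $p$ of the $t$-lines. A column either consists of quadratic
points, or has exactly one point of each type $t\in\Z_p$.
\end{lemma}

\begin{proof}
For fixed $x$ there are $p^{c-1}$ columns, and each $t$-line meets one of them. There are $p^c$ such
lines, so the bound of Theorem~\ref{thm:column} is attained for every column. If a column has $A$
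quadratic points and $A_t$ points of type $t$, then $A+pA_t=p$ for all $t\ne0$. So either $A=p$, or $A=0$
and $A_t=1$ for all $t\ne0$. In the second case the remaining point has type $0$.
\end{proof}

We call the two kinds of columns \emph{quadratic} and \emph{mixed}. (Above a mixed column, $\phi$ is one of
the $\BH(\Z_{p^2},p)$ matrices classified in \cite{LSZ}.)

\begin{lemma}\label{lem:frequency}
Let $g\in K$ be quadratic, and for $t\ne0$ let $d_t$ be the direction of the $t$-line through $g$. Put
$u=2(d_2-d_1)$ and $\lambda=d_1-2d_2$. Then
\[
F_t(g+je)=\omega^{j(u+\lambda t)}F_t(g)\qquad\text{for all }j,t\in\Z_p .
\]
\end{lemma}

\begin{proof}
All points $g+je$ are quadratic, and $F_t(g+je)=\omega^{-jtd_t}F_t(g)$ for $t\ne0$. So we can write
$F_t(g+je)=\eps\,\omega^{Q_j(t)}$ with $\eps$ independent of $j$. The leading coefficient $a_j$ of $Q_j$
satisfies $\eta(a_j)=\eps$, and
\begin{equation}\label{eq:Qj}
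Q_j(t)-Q_0(t)=-jtd_t\qquad(t\ne0).
\end{equation}
If $p=3$, then $\eps$ determines $a_j$, so $a_j=a_0$. If $p\ge5$, the polynomials $Q_j-Q_0$ and
$j(Q_1-Q_0)$ agree at four or more points, so they are equal. Then $a_j=a_0+j(a_1-a_0)$ is nonzero for
all $j$, and again $a_j=a_0$.

Thus $Q_j-Q_0$ has degree at most $1$. By \eqref{eq:Qj} it agrees with $j(u+\lambda t)$ at $t=1$ and
$t=2$, and therefore everywhere.
\end{proof}

We call $u$ the \emph{frequency} of $g$. It vanishes if and only if $d_1=d_2$.

\subsection{Cells and strips}

A \emph{cell} is a coset of $\langle(p^{c-2},0),e'\rangle$ in $L$. A \emph{strip} is the set of all
$(x,y)\in L$ with $y$ in a fixed class modulo $p$. Every line lies in one strip, and every strip is a
union of $p^{2c-4}$ cells.

Write the points of a cell as $g_0+(Xp^{c-2},Yp^{c-1})$. Reducing $(X,Y)$ modulo $p$ identifies the rows
of the cell with the points of ${\rm AG}(2,p)$, and columns become vertical lines. A $t$-line of
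direction $d$ that meets the cell has a trace of slope $d$ in this plane, so it meets all columns of the
cell. By Lemma~\ref{lem:columns}, exactly $p$ of the $t$-lines meet the cell. We call the cell a
\emph{pencil} if, for some $t\ne0$, these lines do not all have the same direction.

\begin{lemma}\label{lem:pencil}
In a pencil, for every $t\ne0$, the $t$-lines have $p$ distinct directions. A pencil contains quadratic
columns, and all its quadratic points have nonzero frequency.
\end{lemma}

\begin{proof}
Suppose that two $t$-lines of different directions meet the cell. Their traces cross at a point
$(X_0,Y_0)$. By Proposition~\ref{prop:point}(c), the traces of all $p$ of the $t$-lines pass through this
point and have distinct directions. So the points with $X\ne X_0$ are quadratic, and the columns with
$X=X_0$ are mixed.

Let $t'\ne0$ be arbitrary. The traces of all $t'$-lines pass through the point of type $t'$ on $X=X_0$.
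They are distinct, because a quadratic point lies on only one $t'$-line. Finally, the $1$-line and the
$2$-line through a quadratic point meet $X=X_0$ in different points, so $d_1\ne d_2$.
\end{proof}

\begin{lemma}\label{lem:strips}
Either all cells are pencils, or, for each strip and each $t\ne0$, all $t$-lines in the strip have the
same direction.
\end{lemma}

\begin{proof}
Fix $t\ne0$ and a strip. The strip has $p^{c-2}$ columns with $x=0$, so it contains $p^{c-1}$ of the
$t$-lines. Let $n_i$ of them have direction $i$. Two lines of different directions in the strip intersect
in exactly one row, and the cell of this row is a pencil. By Lemma~\ref{lem:pencil}, the number of
pencils in the strip is therefore $n_in_j$ for any $i\ne j$.

If this number is positive, then all $n_i$ equal $p^{c-2}$, and all $p^{2c-4}$ cells of the strip are
pencils. If it is zero, the $t$-lines in the strip have a common direction. Only $p^{c-1}$ of the
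$t$-lines have that direction, so it occurs in no other strip. By Lemma~\ref{lem:pencil}, there is then
no pencil at all.
\end{proof}

\subsection{\texorpdfstring{The function $F_0$}{The function F\_0}}

So far we have used only characters of order $p^{c+1}$. We now bring in those of order $p^c$. For
$(u,v)\in\Z_p^2\setminus\{(0,0)\}$ and $g\in L$ put
\[
E_{u,v}(g)=\frac1p\sum_{i,j\in\Z_p}F_0(g+ie+je')\,\omega^{-ui-vj}.
\]
By \eqref{eq:part}, $E_{u,v}=p\sum\wh F(\chi)\chi$, summed over the characters of $L$ with
$\chi(e)=\omega^u$ and $\chi(e')=\omega^v$. These have order $p^c$, and they are permuted by
$\chi\mapsto\chi^s$ for $s\equiv1\pmod p$. So \eqref{eq:Fhat} and Lemma~\ref{lem:descent}(b) show that
$E_{u,v}$ takes values in $\Z[\omega]$, and also that
\begin{itemize}
\item $E_{0,1}$ is a line sum of height $c-1$ with slope set $p\Z_{p^c}$;
\item after $x$ and $y$ are interchanged, $E_{1,v}$ is a line sum of height $c-1$ with slope set
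$-v+p\Z_{p^c}$.
\end{itemize}

\begin{lemma}\label{lem:E}
Let $g\in L$ and $(u,v)\ne(0,0)$.
\begin{itemize}
\item[(a)] If the column of $g$ is quadratic and has no point of frequency $u$, then $E_{u,v}(g)=0$.
\item[(b)] If the column of $g$ is mixed and $g+j_0e'$ is its point of type $0$, then $E_{u,v}(g)\in\V$
and $E_{1,v}(g)=\omega^{-vj_0}E_{1,0}(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:frequency} with $t=0$, the sum over $i$ vanishes for each $j$.

(b) Only the terms with $j=j_0$ are nonzero. The function $h(i)=F_0(g+ie+j_0e')$ takes values in
$\gamma\mu_p$. If $h(i)=\sum_uh_u\omega^{ui}$, then $E_{u,v}(g)=\omega^{-vj_0}h_u$. Taking $v=1$ shows that
$h_u\in\Z[\omega]$ for all $u$. So $h_u\in\V$ by Theorem~\ref{thm:local}.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:E2}
For $c\ge2$ there is no $\BH(\Z_{p^c}\times\Z_{p^{c+1}},p)$ matrix.
\end{theorem}

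\begin{proof}
By Lemma~\ref{lem:dictionary}(b), such a matrix gives a function $\phi$ as above. By
Lemma~\ref{lem:strips}, one of the following cases occurs.

\emph{Case 1: all cells are pencils.} By Lemmas~\ref{lem:pencil} and~\ref{lem:E}, the line sum $E_{0,1}$ is
tame and vanishes on all quadratic columns. Take one of its lines, say $y\equiv kx+\beta\pmod{p^{c-1}}$.
By Proposition~\ref{prop:point}, $E_{0,1}$ has no zero on it. But $p\mid k$, so this line is a union of
cells, and every cell contains a quadratic column. This is a contradiction.

\emph{Case 2: in some strip, all $1$-lines have direction $d_1$ and all $2$-lines have direction
$d_2\ne d_1$.} In a cell of this strip, each $1$-line crosses a $2$-line, and the crossing point is
quadratic. So the $p$ parallel traces of the $1$-lines are distinct and cover each point once. Hence the
whole strip is quadratic, and $u\ne0$ and $\lambda$ in Lemma~\ref{lem:frequency} are constant on it.

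Translating $\phi$, we may assume that the preimage of the strip in $K$ is the subgroup
$K'=\Z_{p^c}\times p\Z_{p^{c+1}}\cong\Z_{p^c}\times\Z_{p^c}$. The element $w=(p^{c-1},-\lambda p^c)\in K'$ has
order $p$. On $K'$ we have $F_t(g+w)=\omega^uF_t(g)$ for all $t$. So a suitable multiple $z$ of $w$ satisfies
$\phi(g+z)=\omega\phi(g)$ for all $g\in K'$.

Put $\psi(g)=p^{-1}\sum_j\phi(g+jz)\omega^{-j}$ for $g\in K$. Then $\psi=\phi$ on $K'$. By \eqref{eq:part} and
Parseval's identity, $\sum_{g\in K}|\psi(g)|^2=|K|/p=|K'|$. Thus $\psi$ vanishes outside $K'$. For each
character $\chi$ of $K$ with $\chi(z)=\omega$, the Fourier coefficient of $\phi|_{K'}$ at $\chi|_{K'}$ is
therefore $p\wh\psi(\chi)=p\wh\phi(\chi)$. Its squared absolute value is $p/|K'|$. So $\phi|_{K'}$ is
$z$-bent. As $c\ge2$, this contradicts Theorem~\ref{thm:E1}.

\emph{Case 3: in each strip, the $1$-lines and $2$-lines all have the same direction.} Now every quadratic
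point has frequency $0$. By Lemma~\ref{lem:E}, each $E_{1,v}$ is tame, and for each $g\in L$ there is a $j_0$
with
\begin{equation}\label{eq:Ev}
E_{1,v}(g)=\omega^{-vj_0}E_{1,0}(g)\qquad(v\in\Z_p).
\end{equation}
By Proposition~\ref{prop:point}, the number $\nu(g)$ of lines of $E_{1,v}$ through $g$ does not depend on $v$.

Each $E_{1,v}$ has $p^{c-1}$ lines, and each of them has $p^{c+1}$ points in $L$. Two lines that belong to
different values of $v$ have exactly $p^2$ common points. Hence
\[
\sum_{g\in L}\nu(g)=p^{2c}=|L|,\qquad\sum_{g\in L}\nu(g)^2=p^{c-1}\cdot p^{c-1}\cdot p^2=|L| ,
\]
so $\nu(g)=1$ for all $g$. Evaluating \eqref{eq:Ev} at a common point shows that lines belonging to different
values of $v$ have the same sign. So all these lines have one sign $\eps$, and $E_{1,0}$ takes values in
$\eps\mu_p$. Put
\[
\psi=\frac\eps\gamma\sum_{v\in\Z_p}\omega^{v^2}E_{1,v}.
\]
By \eqref{eq:Ev} and \eqref{eq:gauss}, $\psi$ takes values in $\mu_p$. Moreover $\psi(g+e)=\omega\psi(g)$, and
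$|\wh\psi(\chi)|^2=p\,|\wh F(\chi)|^2=p/|L|$ whenever $\chi(e)=\omega$. So $\psi$ is an $e$-bent function on
$L=\Z_{p^c}\times\Z_{p^c}$. This again contradicts Theorem~\ref{thm:E1}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofmain}

Let $G$ be an abelian group of order $p^{a+b}$ with $a\ge0$ and $b\ge1$, let $N=\langle z\rangle$ have order
$p^b$, and put $c=\lfloor a/2\rfloor$. We call $(G,N)$ \emph{exceptional} if $b=1$, $a=2c+1$, and (E1) or (E2)
holds. In that case $G/N$ has rank $2$.

\begin{lemma}\label{lem:exponent}
If $G$ has a $z$-bent function $\phi$, then $\exp G\le p^{b+c}$.
\end{lemma}

\begin{proof}
Let $\chi(z)=\zeta_{p^b}$, and let $\chi$ have order $p^{n+b}$. The powers $\chi^s$ with
$s\equiv1\pmod{p^b}$ are exactly the characters that agree with $\chi$ on the kernel of $\chi^{p^b}$. By
\eqref{eq:part}, $|\sum_s\wh\phi(\chi^s)\chi^s(g)|\le1$ for all $g$. By \eqref{eq:values} and
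Lemma~\ref{lem:descent}(b), this absolute value is $p^{n-a/2}$ for some $g$. So $n\le c$. The claim follows,
since the characters with $\chi(z)=\zeta_{p^b}$ generate the character group.
\end{proof}

\begin{lemma}\label{lem:construction}
If $\exp G\le p^{b+c}$ and $(G,N)$ is not exceptional, then $G$ has a $z$-bent function.
\end{lemma}

\begin{proof}
We use induction on $a$, following the recursion of \cite{DJ}. For $a=0$ take $\phi(jz)=\zeta_{p^b}^j$. For
$a=1$ the exponent condition gives $G=N\times\Z_p$, and we take $\phi(jz,x)=\zeta_{p^b}^j\omega^{x^2}$. Let
$a\ge2$.

\emph{Step 1.} Put $G_0=\{g\in G:\ p^{b+c-1}g=0\}$, so that $N\le G_0$. If $G_0$ had index at least $p^2$,
then $G$ would contain $\Z_{p^{b+c}}\times\Z_{p^{b+c}}$. Comparing orders would give $b=1$, $a=2c+1$ and (E1).
So there is a subgroup $G'$ of index $p$ with $N\le G'\le G_0$. Its order exceeds $p^{b+c-1}$, so it is not
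cyclic. Hence it has a subgroup $U\cong\Z_p\times\Z_p$ with $|U\cap N|=p$.

Let $H_0,\dots,H_{p-1}$ be the subgroups of order $p$ of $U$ other than $U\cap N$. Each $G'/H_i$ has order
$p^{(a-2)+b}$ and exponent at most $p^{b+c-1}$, and the image of $z$ in it has order $p^b$.

\emph{Step 2.} We can choose $G'$ and $U$ so that none of these quotients, with the image of $N$, is
exceptional. There is nothing to prove unless $b=1$, $a=2c+1$ and $c\ge2$. In that case it suffices to make
the rank of $G'/U$ at least $3$.

First, $G/N$ has rank at least $3$. Otherwise $G/N\cong\Z_{p^{c+1}}\times\Z_{p^c}$. If $N\le pG$, then $G$ has
rank $2$ and (E1) holds. If not, $N$ is a direct factor and (E2) holds.

So there is a subgroup $M\ge N$ with $M/N\cong\Z_p^3$. It has order $p^4$ and exponent at most $p^2$, so we can
choose $G'\ge M$. Then $G'/N$ has rank at least $3$. If its rank is at least $4$, any $U$ will do. If its rank
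is $3$, then $N+pG'$ has order $p^{2c-2}$ and exponent at most $p^{c-1}$. It is therefore not cyclic, and we
choose $U\le N+pG'$.

\emph{Step 3.} By induction there are $(z+H_i)$-bent functions $\phi_i$ on $G'/H_i$. Let
$g_0,\dots,g_{p-1}$ represent the cosets of $G'$ in $G$, and put
\[
\phi(g_i+g)=\phi_i(g+H_i)\qquad(g\in G').
\]
Then $\phi(g+z)=\zeta_{p^b}\phi(g)$ on $G$. A character $\chi$ with $\chi(z)=\zeta_{p^b}$ is nontrivial on
$U\cap N$, so it is trivial on exactly one $H_i$. Only the coset $g_i+G'$ contributes to $\wh\phi(\chi)$, and
$|\wh\phi(\chi)|^2=p^{-2}\cdot p^{-(a-2)}=p^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:butson}]
If $(G,N)$ is exceptional, then $G$ has no $z$-bent function. For (E1) this is Theorem~\ref{thm:E1}. For (E2)
it follows from Theorem~\ref{thm:E2} and Lemma~\ref{lem:dictionary}(b). If $(G,N)$ is not exceptional, then by
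Lemmas~\ref{lem:exponent} and~\ref{lem:construction} a $z$-bent function exists if and only if
$\exp G\le p^{b+\lfloor a/2\rfloor}$.

Taking $b=1$ and $a=2c+1$, we obtain Theorem~\ref{thm:main} from Lemma~\ref{lem:dictionary}(a). Taking
$G=K\times\Z_{p^b}$, for which (E1) cannot occur, we obtain Theorem~\ref{thm:butson} from
Lemma~\ref{lem:dictionary}(b).
\end{proof}

\section*{AI Statement}
The new results in this paper, their proofs and the text were produced by the AI model Claude. The proofs use
no computer calculations and have not yet been checked independently.

\end{document}
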